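\documentclass[twocolumn,aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tT}{\mathscr T}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Scalar fermionic cellular automata on Cayley graphs whose short cycles are commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the homogeneous nearest-neighbour fermionic cellular automata (FCAs) with one mode per site on every Cayley graph, finite or infinite, whose only cycles of length at most four are commutator squares. These graphs include the hypercubic lattices of every dimension, the graphs of all Coxeter systems, and all Cayley graphs of girth at least five. Neither linearity nor number conservation is assumed. The solutions form seven explicit families. It follows that no interacting automaton of this kind propagates information on $\ZZ^d$, whereas one does on the ladder $\ZZ\times\ZZ_2$.
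\end{abstract}
\maketitle

\section{Introduction}

A quantum cellular automaton updates an array of quantum systems by a rule that is reversible, local and the same everywhere~\cite{SW}. In the informational approach to quantum field theory the cells are Fermionic modes~\cite{BK}, and the automaton replaces the equation of motion. Linear Fermionic cellular automata (FCAs) lead to the Weyl and Dirac equations~\cite{DP,BDT}. Interactions call for non-linear FCAs, such as the Thirring automaton~\cite{Thirring}, which has two modes per cell.

It is natural to ask what can be done with \emph{scalar} FCAs, which have a single mode per cell. On $\ZZ^d$ the linear, number-preserving ones are shifts up to a phase~\cite{Meyer}. Without these two restrictions, unitarity is a system of quadratic equations whose number of unknowns is exponential in the size of the neighbourhood.

Perinotti and Poggiali~\cite{PP} treated this system for two neighbourhoods of three sites: that of the square $\ZZ_2\times\ZZ_2$, assuming number conservation, and that of the pentagon $\ZZ_5$, which also accounts for the chain $\ZZ$. Trezzini \emph{et al.}~\cite{Chain} analysed the chain through support algebras and singled out the \emph{forking} automaton, which sends the two Majorana operators of a cell in opposite directions (see also Ref.~\cite{Ren}). For qubits, Pizzamiglio, Bisio and Perinotti~\cite{PBP} showed that nearest-neighbour automata on $\ZZ^d$ are shifts or controlled phases, up to on-site unitaries. FCAs have also been classified modulo circuits in one and two dimensions~\cite{FPPV,Chain,KLH}, but this does not determine which rules fit in a given neighbourhood. To our knowledge, no complete list of scalar FCAs was available on any lattice of dimension greater than one.

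Here we give the complete list for every Cayley graph that has no triangles and whose squares all come from commuting generators (Theorem~\ref{thm} and Tab.~\ref{tab}). The group may be infinite or non-Abelian, and the degree is arbitrary. Both graphs of Ref.~\cite{PP} are special cases, now with no assumption on the particle number. On $\ZZ^d$ three families survive: independent shifts of the two Majorana operators, real Dirac or Weyl walks, and controlled phases. Generators of order two allow further non-linear families, some of which interact and propagate at once.

Section~\ref{sec:setting} fixes the setting, and Sec.~\ref{sec:cond} reduces unitarity to conditions on one and two sites. These are solved in Sec.~\ref{sec:cases}, with the longest case deferred to the appendices. In Sec.~\ref{sec:evol} we verify the solutions and describe their dynamics. Section~\ref{sec:sum} collects the results and indicates their limits.

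\section{Homogeneous scalar FCAs}\label{sec:setting}

\subsection{Requirements on the update rule}

Let $G$ be a group and write $\bar g:=g^{-1}$. Let $S=\bar S$ be a finite generating set not containing the identity $e$, and put $N:=S\cup\{e\}$. Each site $g\in G$ carries a mode $\psi_g$, with $n_g:=\psi_g^\dag\psi_g$ and
\begin{gather*}
X_g:=\psi_g+\psi_g^\dag,\qquad Y_g:=i(\psi_g^\dag-\psi_g),\\
Z_g:=-iX_gY_g=I-2n_g .
\end{gather*}
We call real combinations of the $X_g,Y_g$ \emph{vectors}, and declare the $X_g,Y_g$ orthonormal. The canonical anticommutation relations (CARs) then read $\{v,w\}=2(v\cdot w)I$. The plane spanned by $X_g,Y_g$ is $V_g$. The algebra generated by a space $U$ of vectors is $\cC(U)$, and $\gen{\cdots}$ denotes the unital $*$-algebra generated by given operators.

A \emph{monomial} is a product of distinct elements of an orthonormal basis. For a set $p$ of sites, $X_p$, $Y_p$ and $Z_p$ are the products over $p$. When a monomial appears in an update rule, it is understood to carry a phase that makes it self-adjoint.

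A \emph{rule} is a pair $X',Y'$ of odd self-adjoint operators on the sites $N$ whose translates under $\tau_g:\psi_f\mapsto\psi_{gf}$ obey the same CARs as the $X_g,Y_g$. It defines an endomorphism
\[
\tT(X_g)=\tau_gX',\qquad \tT(Y_g)=\tau_gY',
\]
which is a nearest-neighbour scalar FCA if it is invertible. Invertibility will turn out to be automatic. We write $\psi':=(X'+iY')/2$, and call the rule \emph{linear} if $X'$ and $Y'$ are vectors.

A \emph{change of frame} applies the same element of $O(2)$ to every $V_g$. It thus has the form $\psi_g\mapsto e^{i\theta}\psi_g$ or $\psi_g\mapsto e^{i\theta}\psi_g^\dag$. We classify rules up to a change of frame before $\tT$ and another one after it. The main object is the four-dimensional algebra
\[
\cB:=\gen{X',Y'} .
\]
Its odd self-adjoint elements are the real combinations of $X'$ and $Y'$, so $\cB$ determines the rule up to a change of frame.

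\subsection{Neighbourhoods and short cycles}

We assume throughout that, for $s,t,u,w\in N$,
\begin{equation}\tag{H}\label{H}
st=uw\neq e\ \Longrightarrow\ (u,w)\in\{(s,t),(t,s)\}.
\end{equation}
Equivalently, the Cayley graph has no triangle, and every cycle of length four has a label $st\bar s\bar t$.

Condition~\eqref{H} holds for all Cayley graphs of girth at least five, including trees and the honeycomb lattice. It holds for every Coxeter system of finite rank, and it is preserved by direct products. In particular it holds for any product of copies of $\ZZ$, $\ZZ_2$ and $\ZZ_k$ with $k\geq5$, with the standard generators.

A \emph{clique} will mean a subset of $N$ whose elements commute pairwise and square to $e$. A clique may contain $e$ itself.

\subsection{Support algebras and CARs}

All our algebras are unital $*$-algebras graded by parity. We write $\cA_1\perp\cA_2$ if odd elements of $\cA_1$ anticommute with odd elements of $\cA_2$, and all other pairs of homogeneous elements commute. Two monomials in one basis commute in this graded sense exactly when they share an even number of factors.

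We use the support algebras of Refs.~\cite{SW,GNVW}, in the graded form of Ref.~\cite{FPPV}. Given $\cA$ and a space $U$ of vectors, expand the elements of $\cA$ as $\sum_\mu a_\mu\gamma_\mu$, with $a_\mu\in\cC(U)$ and $\gamma_\mu$ the monomials in a basis of $U^\perp$. The \emph{support} $\cA[U]$ is the algebra generated by all the coefficients $a_\mu$. It is enough to expand a set of generators of $\cA$, and supports can be taken in stages.

Suppose that $\cA_i\subseteq\cC(U\oplus U_i)$, with $U,U_1,U_2$ mutually orthogonal. Then
\begin{equation}\label{eq:supp}
\cA_1\perp\cA_2\iff\cA_1[U]\perp\cA_2[U].
\end{equation}
Indeed, a graded commutator of two expansions is a combination of the linearly independent operators $\gamma_\mu\gamma'_\nu$. Up to signs, its coefficients are the graded commutators of $a_\mu$ and $a'_\nu$.

Let $\cR$ be the graded commutant of $\cB$. By Eq.~\eqref{eq:supp}, $\cR\cap\cC(U)$ is the graded commutant of $\cB[U]$ in $\cC(U)$. We say that a basis vector $\gamma$ \emph{occurs} if it is a factor of some monomial appearing in an element of $\cB$. This is equivalent to $\gamma\notin\cR$. Similarly, $\gamma\gamma'\in\cR$ means that each such monomial contains both of $\gamma,\gamma'$ or neither.

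\section{General conditions on one and two sites}\label{sec:cond}

Let $\cP_s$ be $\cB[V_s]$, copied onto a reference mode. For $s\neq t$, let $\cP_{s,t}$ be $\cB[V_s\oplus V_t]$, copied onto two reference modes by $s\to1$ and $t\to2$. Thus $\cP_{t,s}=\sigma\cP_{s,t}$, where $\sigma$ swaps the two modes.

\begin{lemma}\label{lem:cond}
Two anticommuting odd self-adjoint involutions $X',Y'$ on $N$ form a rule if and only if, for all distinct $s,t\in N$,
\begin{align}
\cP_s&\perp\cP_t&&\text{if $t=\bar s$ or $st\neq ts$},\label{eq:one}\\
\cP_{s,\bar t}&\perp\cP_{t,\bar s}&&\text{otherwise}.\label{eq:two}
\end{align}
\end{lemma}
\begin{proof}
We need $\cB\perp\tau_g\cB$ for all $g\neq e$. The sets $N$ and $gN$ meet only if $g=s\bar t$ with $s\neq t$ in $N$. By~\eqref{H}, in the first case their only common site is $s=gt$. In the second case the common sites are $s=gt$ and $\bar t=g\bar s$. Now apply Eq.~\eqref{eq:supp}.
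\end{proof}

As in Refs.~\cite{SW,Chain,PBP}, we sort the sites by their supports. The algebra of a plane has four kinds of subalgebras: the scalars, the even part, $\gen v$ for a vector $v$, and the whole algebra. Accordingly we call $s$ \emph{inactive}, \emph{even}, \emph{Majorana} or \emph{full}. By inspection:
\begin{itemize}
\item[(P)] Two non-scalar subalgebras of the algebra of a plane satisfy $\cA_1\perp\cA_2$ if and only if both are the even part, or they are $\gen v$ and $\gen w$ with $v\cdot w=0$.
\end{itemize}

\begin{lemma}\label{lem:pair}
If $s\neq t$ and $\cP_s\not\perp\cP_t$, then $s$ and $t$ commute, $t\neq\bar s$, Eq.~\eqref{eq:two} holds, and both $\bar s$ and $\bar t$ are active.
\end{lemma}
\begin{proof}
Only the last claim goes beyond Lemma~\ref{lem:cond}. If $\bar s$ or $\bar t$ were inactive, one side of Eq.~\eqref{eq:two} would involve mode 1 only. Equation~\eqref{eq:supp} would then give $\cP_s\perp\cP_t$.
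\end{proof}

\section{Case studies}\label{sec:cases}

We distinguish four exhaustive cases. In the first three there is no even site.

\subsection{Two active sites inverse to each other}\label{sec:A}

Suppose that $t\neq\bar t$ and that both are active. By Eq.~\eqref{eq:one} and (P), we can choose the frame so that $\cP_t=\gen X$ and $\cP_{\bar t}=\gen Y$. Let $p$ be the set of sites $u\neq t,\bar t$ such that $Y_u$ occurs.

For $u\in p$ we have $\cP_u\not\perp\cP_{\bar t}$. Hence $u$ commutes with $t$, and $\cP_{u,t}\perp\cP_{\bar t,\bar u}$. The first algebra does not involve $Y_2$, and the second does not involve $X_1$. By Eq.~\eqref{eq:supp}, (P) applies to their supports on the plane of $Y_1,X_2$. Both supports are non-scalar, and the first involves both generators. This leaves two possibilities:
\begin{gather}
X_tY_u,\quad Y_{\bar t}X_{\bar u}\ \in\cR,\label{eq:mult}\\
Y_u-\lambda_uX_t,\quad X_{\bar u}+\lambda_uY_{\bar t}\ \in\cR,\label{eq:add}
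\end{gather}
with $\lambda_u$ real and non-zero. In either case $X_{\bar u}$ occurs. Exchanging $X\leftrightarrow Y$ and $t\leftrightarrow\bar t$ gives the converse: for $u\neq t,\bar t$, $X_{\bar u}$ occurs only if $u\in p$.

The same possibility holds throughout $p$, since otherwise $\cR$ would contain $[X_tY_u,Y_w-\lambda_wX_t]=2\lambda_wY_u$. Therefore $\cB\subseteq\gen{b,b'}$, where in the two cases, respectively,
\begin{gather*}
b=X_tY_p,\qquad b'=Y_{\bar t}X_{\bar p};\\
b=X_t+\sum_{u\in p}\lambda_uY_u,\qquad b'=Y_{\bar t}-\sum_{u\in p}\lambda_uX_{\bar u}.
\end{gather*}
Equality holds because $\dim\cB=4$. In the first case $|p|$ is even, since $\cB$ has odd elements.

Take distinct $u,w\in p$ and put $g=u\bar w$. The operators $b$ and $\tau_gb$ anticommute and both involve $Y_u$. They must therefore share a second basis vector. By the proof of Lemma~\ref{lem:cond} this can only be $Y_{\bar w}$, so $\bar w\in p$ and $\bar w\neq u$. As $u\in p\setminus\{w\}$ is arbitrary, $\bar w=w$. The second common site exists only if $u$ and $w$ commute. Hence $p$ is a clique whenever $|p|\geq2$.

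In case~\eqref{eq:add} two such elements would give $b\cdot\tau_gb=2\lambda_u\lambda_w\neq0$, so there $|p|\leq1$. If $p$ is empty we get $X'=X_t$, $Y'=Y_{\bar t}$. Otherwise the rule is one of
\begin{gather}
X'=cX_t+dY_u,\qquad Y'=cY_{\bar t}-dX_{\bar u},\label{eq:walk}\\
X'=X_tY_p,\qquad Y'=Y_{\bar t}X_p,\label{eq:ladder}
\end{gather}
with $c,d$ real, $c^2+d^2=1$, and $p$ a clique of even size.

\subsection{Other rules with a Majorana site}\label{sec:B}

Suppose now that no two distinct active sites are inverse to each other, and that there is a Majorana site $t$. Choose the frame so that $\cP_t=\gen X$. By Lemma~\ref{lem:pair}, for $u\neq w$,
\begin{equation}\label{eq:clique}
\cP_u\not\perp\cP_w\ \Rightarrow\ \{u,w\}\text{ is a clique},\ \ \cP_{u,w}\perp\sigma\cP_{u,w}.
\end{equation}
We also need a consequence of (P). If a subalgebra $\cA$ of $\gen{X_1,X_2}$ involves both generators, then
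\begin{equation}\label{eq:self}
\cA\perp\sigma\cA\ \Rightarrow\ \cA=\gen{X_1X_2}.
\end{equation}
Indeed, $\alpha X_1+\beta X_2$ has scalar product $2\alpha\beta$ with its swap. The same holds with $Y$ in place of $X$.

Let $p$ and $q$ be the sets of sites where $X$ and $Y$ occur, respectively, so that $t\in p\setminus q$. For $u\in p\setminus\{t\}$, Eq.~\eqref{eq:clique} applies to $u,t$. The algebra $\cP_{u,t}$ does not involve $Y_2$, and its swap does not involve $Y_1$. Equations~\eqref{eq:supp} and~\eqref{eq:self} give $X_uX_t\in\cR$. Hence each element of $\cB$ has the form $y+X_py'$, with $y,y'$ polynomials in the $Y_u$, $u\in q$.

Only the second term contains $X_t$. The two terms thus contribute separately to supports on sites of $q$. For $u\in q$, the algebra $\cP_u$ is then generated by monomials, one of which contains $Y$. Since $u$ is not even, $Y\in\cP_u$. It follows that the sites of $p\cap q$ are full, and so $X\in\cP_u$ for all $u\in p$. By Eq.~\eqref{eq:clique}, each of $p,q$ is a clique if it has more than one element.

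Take distinct $u,w\in q$. The support of $\cB$ on these two sites is generated by homogeneous operators of the forms $a$ and $\xi a'$. Here $\xi=X_{p\cap\{u,w\}}$, and the $a,a'$ generate the support $\cA$ of $\cB$ on the plane of $Y_u,Y_w$. The monomials $\xi$ and $\sigma\xi$ share no factor or two factors, and contain no $Y$. They can therefore be cancelled from the graded commutators in Eq.~\eqref{eq:clique}, which leaves $\cA\perp\sigma\cA$. By Eq.~\eqref{eq:self}, $Y_uY_w\in\cR$.

We conclude that $\cB=\gen{X_p,Y_q}$. Since $\cB$ is not commutative, $|p|$ and $|q|$ are odd, and the rule is
\begin{equation}\label{eq:split}
X'=X_p,\qquad Y'=Y_q .
\end{equation}

\subsection{All active sites full}\label{sec:C}

Let there be $m$ active sites, all of them full. For $m=1$ the rule is a shift, which is a special case of Eq.~\eqref{eq:split}.

For $m\geq2$, Lemma~\ref{lem:pair} shows that the active sites commute and that their inverses are active, hence full. Equation~\eqref{eq:one} forces each of them to equal its inverse. They thus form a clique, and for any two of them
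\begin{equation}\label{eq:swap}
\cP_{t,u}\perp\sigma\cP_{t,u}.
\end{equation}

Let $m=2$, with active sites $t,u$. Then $X',Y',\sigma X',\sigma Y'$ are four anticommuting odd self-adjoint involutions on two modes. By fact (ii) of App.~\ref{app:two},
\begin{equation}\label{eq:dimer}
X'=e^{i\phi Z_tZ_u}x,\qquad Y'=e^{i\phi Z_tZ_u}y,
\end{equation}
where the orthonormal vectors $x,y$ span a plane orthogonal to its swap. By fact (iii), up to frames, $(x,y)$ is either $(X_t,Y_u)$ or the pair in Eq.~\eqref{eq:walk}.

For $m\geq3$ we prove in App.~\ref{app:full} that, up to frames, the rule is one of
\begin{gather}
X'=X_pY_q,\qquad Y'=Y_pX_q,\label{eq:string0}\\
X'=X_pY_qZ_r,\qquad Y'=Y_pZ_qX_r.\label{eq:cyclic}
\end{gather}
The sets in each line partition the active sites, and may be empty.

\subsection{Rules with an even site}\label{sec:D}

Let $r\neq\emptyset$ be the set of even sites, and $L$ the set of the other active sites. Since $X'$ is odd, $L\neq\emptyset$. For $s\in L$ and $j\in r$ we have $\cP_s\not\perp\cP_j$. Thus $s$ and $j$ commute, and $\bar s,\bar j$ are active. By Eq.~\eqref{eq:one} and (P), $\bar r=r$, and hence $\bar L=L$.

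Lemma~\ref{lem:pair} for $s,\bar j$ gives $\cP_{s,j}\perp\cP_{\bar j,\bar s}$. Both algebras have non-zero odd self-adjoint elements, necessarily of the respective forms
\[
z=\psi_1f(n_2)+\text{h.c.},\qquad z'=\psi_2f'(n_1)+\text{h.c.}
\]
The coefficients of $\psi_1\psi_2$ and $\psi_1\psi_2^\dag$ in $\{z,z'\}=0$ give
\begin{align*}
f(0)f'(1)&=f(1)f'(0),\\
f(1)f'(1)^*&=f(0)f'(0)^* .
\end{align*}
So $f$ and $f'$ are both proportional to one function $e^{i\phi n}$. Fixing $z'$ shows that the angle $\phi=\phi_{s,j}$ does not depend on $z$, and we have $\phi_{\bar s,\bar j}=\phi_{s,j}$. The even elements of $\cP_{s,j}$ are functions of $n_1,n_2$ that commute with $z'$, so they do not depend on $n_2$. Therefore
\begin{equation}\label{eq:control}
\cP_{s,j}\subseteq\gen{\psi_1e^{i\phi_{s,j}n_2}},\qquad e^{i\phi_{s,j}}\neq1,
\end{equation}
where the inequality holds because $j$ is active.

If $L=\{s\}$, then $s=\bar s$. Equation~\eqref{eq:control} and $\dim\cB=4$ give the rule
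\begin{equation}\label{eq:phase}
\psi'=\psi_s\exp\Big(i\sum_{j\in r}\phi_jn_j\Big),\qquad\phi_{\bar j}=\phi_j .
\end{equation}

In general, expand $X'$ and $Y'$ in products over $s\in L$ of $\psi_s$, $\psi_s^\dag$, $I$ or $Z_s$. Assign to these factors the charges $\epsilon_s=1,-1,0,0$. By Eq.~\eqref{eq:control}, the coefficient of a product depends on $n_j$ through the factor $e^{i\epsilon_s\phi_{s,j}n_j}$, for every $s\in L$. In a non-zero term, $e^{i\epsilon_s\phi_{s,j}}$ is thus independent of $s$. The term is odd, so some $\epsilon_s$ is non-zero. Then all of them are, and $|L|$ is odd.

Let $|L|\geq3$, and suppose that $e^{i\phi_{s,j}}\neq-1$ for some $s,j$. Then $\epsilon_s$ determines all the other charges, and $X'$ has at most two terms. Each term annihilates all but one of the $2^{|L|}$ occupation patterns on $L$, which contradicts $X'^2=I$. Hence all the angles equal $\pi$, and
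\[
X'=X^\circ Z_r,\qquad Y'=Y^\circ Z_r,
\]
where $X^\circ,Y^\circ$ act on $L$ and are odd on each of its sites.

The pair $X^\circ,Y^\circ$ is again a rule, by Lemma~\ref{lem:cond}. Its supports within $L=\bar L$ are those of $\cB$, and the conditions with $s$ or $t$ outside $L$ are trivial. It has no even site, so the previous three cases apply to it.

Being odd on every active site is not affected by frames. This property excludes the rules of Sec.~\ref{sec:A}, where $X'$ does not involve $\bar t$. It forces $p=q$ in Eq.~\eqref{eq:split}, and leaves only the set $p$ in Eq.~\eqref{eq:cyclic}. Since $|L|\geq3$, the pair $X^\circ,Y^\circ$ must have the form~\eqref{eq:string0}. The rule is therefore
\begin{equation}\label{eq:string}
X'=X_pY_qZ_r,\qquad Y'=Y_pX_qZ_r .
\end{equation}

\subsection{Families of solutions}

Table~\ref{tab} collects the rules found above. We check in Sec.~\ref{sec:matrix} that each entry defines an automorphism. This gives the main result.

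\begin{theorem}\label{thm}
Let $(G,S)$ satisfy~\eqref{H}. The homogeneous nearest-neighbour scalar FCAs on its Cayley graph are exactly the automata of Tab.~\ref{tab}, preceded and followed by arbitrary changes of frame. Moreover, every rule defines an invertible map.
\end{theorem}

\begin{table*}
\begin{ruledtabular}
\begin{tabular}{lll}
Family&Rule&Conditions\\
\hline
Split&$X'=X_p,\quad Y'=Y_q$&each of $p,q$ is a single site or a clique of odd size\\[3pt]
Walk&$X'=cX_t+dY_u,\quad Y'=cY_{\bar t}-dX_{\bar u}$&$tu=ut$, \ $c^2+d^2=1$\\[3pt]
Phase&$\psi'=\psi_s\exp(i\sum_{j\in r}\phi_jn_j)$&$s^2=e$, \ $s\notin r=\bar r$, \ $s$ commutes with $r$, \ $\phi_{\bar j}=\phi_j$\\[3pt]
Dimer&$X'=e^{i\phi Z_tZ_u}x,\quad Y'=e^{i\phi Z_tZ_u}y$&$\{t,u\}$ is a clique of size two,\\
&&$(x,y)=(X_t,Y_u)$ or $(x,y)$ is a walk on $t,u$\\[3pt]
Ladder&$X'=X_tY_p,\quad Y'=Y_{\bar t}X_p$&$t\neq\bar t$, \ $p$ is a clique of even size, \ $t$ commutes with $p$\\[3pt]
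String&$X'=X_pY_qZ_r,\quad Y'=Y_pX_qZ_r$&$p,q,r$ are disjoint, \ $p\cup q$ is a clique of odd size,\\
&&$r=\bar r$ commutes with $p\cup q$\\[3pt]
Cyclic&$X'=X_pY_qZ_r,\quad Y'=Y_pZ_qX_r$&$p,q,r$ are disjoint, \ $p\cup q\cup r$ is a clique,\\
&&$|p|+|q|$ and $|p|+|r|$ are odd
\end{tabular}
\end{ruledtabular}
\caption{All nearest-neighbour scalar FCAs under condition~\eqref{H}, up to changes of frame. Sites belong to $N$, parameters are real, and commutation with a set is meant elementwise. A clique is a set of commuting elements that square to $e$. The families overlap for special parameters.}
\label{tab}
\end{table*}

\section{Evolution of the solutions}\label{sec:evol}

\subsection{Matrix form and invertibility}\label{sec:matrix}

A linear rule is described by a $2\times2$ matrix $M$ over the group ring $\mathbb R[G]$, whose rows list the coefficients of $X'$ and $Y'$. A monomial rule is described in the same way by its exponents, over $\mathbb F_2[G]$, as is customary for Clifford automata~\cite{SVW}. Let $M^\dag$ be the transpose with all group elements inverted. The coefficients of $MM^\dag$ are the scalar products, or the parities of the overlaps, between translates of $X'$ and $Y'$. The CARs therefore amount to $MM^\dag=1$.

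Identify a set with the sum of its elements. The walk, split and ladder matrices are
\[
\begin{pmatrix}ct&du\\-d\bar u&c\bar t\end{pmatrix},\qquad
\begin{pmatrix}p&0\\0&q\end{pmatrix},\qquad
\begin{pmatrix}t&p\\p&\bar t\end{pmatrix},
\]
and the string and cyclic matrices are
\[
\begin{pmatrix}p+r&q+r\\q+r&p+r\end{pmatrix},\qquad
\begin{pmatrix}p+r&q+r\\q+r&p+q\end{pmatrix}.
\]
A clique satisfies $\bar p=p$ and $p^2=|p|e$ in $\mathbb F_2[G]$. With the conditions of Tab.~\ref{tab}, multiplication gives $MM^\dag=M^\dag M=1$ in all five cases. The identity $M^\dag M=1$ shows that every $X_g$ and $Y_g$ lies in the image of $\tT$. Since $\tT$ preserves the CARs it is also injective, hence an automorphism.

Up to a frame, a phase rule is the shift $\psi_g\mapsto\psi_{gs}$ followed by commuting controlled-phase gates on the pairs $\{h,hsj\}$. The condition $\phi_{\bar j}=\phi_j$ says that the two ends of a pair assign the same angle to it. A dimer rule is a linear automaton followed by the gates $\exp(i\phi Z_hZ_{htu}/2)$ on the disjoint pairs $\{h,htu\}$. Both are automorphisms, and Theorem~\ref{thm} is proved.

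\subsection{Case $\ZZ^d$}

If $S$ contains no element of order two, the only non-empty clique is $\{e\}$, and the table shrinks as follows.

\begin{corollary}\label{cor:Zd}
Let $(G,S)$ satisfy~\eqref{H}, with no element of order two in $S$. Up to frames, every nearest-neighbour scalar FCA is one of:
\begin{enumerate}
\item $X'=X_s$, $Y'=Y_t$, with $s,t\in N$;
\item the walk~\eqref{eq:walk}, with commuting $t,u\in N$;
\item $\psi'=\psi_e\exp(i\sum_{j\in S}\phi_jn_j)$, with $\phi_{\bar j}=\phi_j$.
\end{enumerate}
\end{corollary}

This applies to $\ZZ^d$ and to the tori $\ZZ_k^d$ with $k\geq5$. The first family contains the shifts, the Majorana shifts~\cite{FPPV} and the forking automaton~\cite{Chain}. The second is a real form of the one-dimensional Dirac walk~\cite{BDT} when $u=e$, and of the two-dimensional Weyl walk~\cite{DP} when $t$ and $u$ lie on different axes.

Both linear families involve at most two axes. On $\ZZ^d$ with $d\geq3$ they therefore act independently on parallel planes. The only non-linear automata are the controlled phases.

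\subsection{Cases $\ZZ_5$ and $\ZZ_2\times\ZZ_2$}

On $\ZZ_5$, the third family of Corollary~\ref{cor:Zd}, with or without the flip $\psi\leftrightarrow\psi^\dag$, gives the two non-linear families of Ref.~\cite{PP}.

To compare on the square, we first extract the number-preserving automata, for any graph satisfying~\eqref{H}. For these, $\cB$ is invariant under simultaneous rotations of all the $V_g$, so there is no Majorana site. Moreover, for a clique $\{t,u\}$ the algebra $\cP_{t,u}$ cannot contain a product $vw$ of unit vectors $v\in V_1$, $w\in V_2$. Its rotated copies would not all commute with $\sigma(vw)$, by fact (i) of App.~\ref{app:two}. Up to a phase factor, Secs.~\ref{sec:C} and~\ref{sec:D} then leave only the shifts, the rules~\eqref{eq:phase}, and
\[
\psi'=e^{i\phi Z_tZ_u}(c\,\psi_t-id\,\psi_u),
\]
where $\{t,u\}$ is a clique of size two.

For $\ZZ_2\times\ZZ_2$, with $N=\{e,a,b\}$, the last two correspond to the two non-empty families of Ref.~\cite{PP}. There is one difference. The two angles in $\psi'=\psi_ee^{i(\phi_an_a+\phi_bn_b)}$ are independent, whereas Ref.~\cite{PP} takes them to be equal.

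Without number conservation the square carries further non-linear automata, for instance
\begin{gather*}
X'=X_eZ_aZ_b,\qquad Y'=iY_eX_aX_b;\\
X'=iX_eX_aX_b,\qquad Y'=iY_eY_aY_b .
\end{gather*}
In the second one $\psi'$ has no term of degree one, even in normal order. Hence the linear part of an FCA need not be normalized like a quantum walk, contrary to the general statement in Sec.~III of Ref.~\cite{PP}.

\subsection{Interaction and propagation}

Call an automaton \emph{confined} if all its powers are still nearest-neighbour.

\begin{corollary}\label{cor:conf}
Under~\eqref{H}, all non-linear nearest-neighbour scalar FCAs are confined if and only if no element of order two in $S$ commutes with another element of $S$.
\end{corollary}
\begin{proof}
Suppose that there is no such element. Every clique is then contained in $\{e\}$ or in some $\{e,a\}$ with $a^2=e$. By Tab.~\ref{tab}, a non-linear rule is either supported on such a pair or is a phase rule with $s=e$. In the first case $\tT$ preserves the algebra of each pair $\{g,ga\}$. In the second case $\tT(Z_g)=\pm Z_g$ for all choices of frames. Then $\tT$ preserves the algebra generated by $X_g$, $Y_g$ and the $Z_{gj}$, $j\in S$.

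Conversely, let $a\in S$ have order two and commute with $t\in S\setminus\{a\}$. If $t\neq\bar t$, take the ladder rule with $p=\{e,a\}$. As $p^2=0$, the diagonal entries of $M^k$ are $t^k$ and $\bar t^{\,k}$, and $t^2\notin N$. If $t=\bar t$, take $X'=Y_p$ and $Y'=X_a$ with $p=\{e,a,t\}$. Then $\tT^2(X_e)$ contains $X_{ta}$, and $ta\notin N$.
\end{proof}

Interaction thus excludes propagation on $\ZZ^d$, on trees and on the honeycomb lattice. On the ladder $\ZZ\times\ZZ_2$, by contrast, the non-linear rule $X'=iX_tY_eY_a$, $Y'=iY_{\bar t}X_eX_a$ spreads operators by one site per step forever.

\section{Summary}\label{sec:sum}

We have found all homogeneous nearest-neighbour scalar FCAs on the Cayley graphs whose cycles of length at most four are commutator squares. This extends the classification from the square and the chain to every dimension and to a large class of non-Abelian groups. Without generators of order two, the only interaction is a controlled phase, and it does not propagate. Corollary~\ref{cor:conf} identifies the graphs of our class on which interacting automata escape confinement.

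Neither half of condition~\eqref{H} can simply be dropped. The rule $\psi'=\psi_0e^{i\phi n_1n_2}$ on the triangle $\ZZ_3$, with $e^{i\phi}\neq1$, is not in the table. Nor is the rule $X'=iX_3X_0X_1$, $Y'=Y_0$ on $\ZZ_4$. The triangular and body-centred cubic lattices, where two neighbourhoods can share four sites, are not covered by our result.

\appendix

\section{Two modes and quadratic operators}\label{app:two}

Put $\Pi=Z_1Z_2$. The even part of $\cC(V_1\oplus V_2)$ is $M_2\oplus M_2$, with one block for each eigenvalue of $\Pi$. The rotations of $V_1\oplus V_2$, which include $\sigma$, are implemented by $\mathrm{Spin}(4)=SU(2)\times SU(2)$, with one factor in each block. For a plane $\pi$ with orthonormal basis $v,w$, let $Q_\pi=ivw$, which is defined up to sign. We need three elementary facts. The canonical transformations in (ii) go back to Ref.~\cite{OM}.

(i) The operators $\pm Q_\pi$ form one orbit under rotations. They are therefore exactly the even self-adjoint involutions that are traceless in both blocks. Two of them commute if and only if they agree up to a sign in each block. Since $\Pi Q_\pi=\pm Q_{\pi^\perp}$, this means that their planes are equal or orthogonal.

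(ii) Up to a phase, an even unitary is $e^{i\phi\Pi/2}$ times an element of $\mathrm{Spin}(4)$. A parity-preserving automorphism is implemented by an even unitary, or by an even unitary times $X_1$. It thus acts on vectors as $v\mapsto e^{i\phi\Pi}Ov$, with $O\in O(4)$. Four anticommuting odd self-adjoint involutions define such an automorphism. A single one is off-diagonal with a unitary block, so it is conjugate to $X_1$ by an even unitary. It therefore also has the form $e^{i\phi\Pi}v$.

(iii) Write vectors as pairs $(x,y)\in\mathbb R^2\oplus\mathbb R^2$, and let $J$ be the rotation $X\mapsto Y$, $Y\mapsto-X$. Then $\sigma\pi=\pi^\perp$ means that $x\cdot y=0$ on $\pi$. If $\pi$ projects onto one of the summands, it is the graph of an antisymmetric map, so $\pi=\{(cx,dJx):x\in\mathbb R^2\}$. Otherwise both projections are lines, and $\pi$ is spanned by $(x,0)$ and $(0,Jx)$ for some $x$.

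The next lemma concerns any number of modes.

\begin{lemma}\label{lem:planes}
Let $U$ be the direct sum of planes $\pi_1,\dots,\pi_k$, not necessarily orthogonal. If every $Q_{\pi_l}$ lies in $\cR$, then $\cB[U]$ is even and commutative.
\end{lemma}
\begin{proof}
Consider $h=\sum_lC^lQ_{\pi_l}\in\cR$. In an orthonormal basis of $U$ its antisymmetric coefficient matrix is proportional to $ADA^T$, where $D=\bigoplus_lC^lJ$ and $A$ is invertible and independent of $C$. The ordered singular values of $ADA^T$ agree with those of $D$ up to factors bounded above and below independently of $C$.

For large $C$, the normal form of $h$ is thus $\sum_l\mu_l\tilde Z_l$ for $k$ orthogonal modes, with $\mu_{l+1}>2\mu_l>0$. Its $2^k$ eigenvalues are distinct. Every element of $\cC(U)\cong M_{2^k}$ that commutes with $h$ is therefore a polynomial in $h$.
\end{proof}

\section{Three or more full sites}\label{app:full}

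We complete Sec.~\ref{sec:C}. Number the active sites $1,\dots,m$, with $m\geq3$, and ignore the others. We now regard $\cP_{s,t}$ as acting on the sites $s,t$ themselves, with $\sigma$ their swap. Equation~\eqref{eq:swap} says that $\sigma\cP_{s,t}\subseteq\cR$. Since all sites are full, we have:
\begin{itemize}
\item[(F)] $\cR$ contains no non-scalar operator on a single site. Hence neither does any $\cP_{s,t}$.
\end{itemize}
Call two sites $s,t$ \emph{linked} if $vw\in\cR$ for some unit vectors $v\in V_s$, $w\in V_t$. We first show that all pairs are linked, and then that $\cB$ is spanned by monomials.

\subsection{Structure of an unlinked pair}\label{app:unlinked}

Let $s,t$ be unlinked and put $\cP=\cP_{s,t}$. We claim that there is a plane $\pi=\pi_{st}\subset V_s\oplus V_t$ with
\begin{equation}\label{eq:trans}
Q_\pi\in\cR,\qquad\pi\cap V_s=\pi\cap V_t=0,
\end{equation}
for which one of the following holds:
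\begin{itemize}
\item[(a)] $\cP$ is even;
\item[(b)] $\cP$ is not even, $\sigma\pi=\pi$ and $Q_\pi\in\cP$;
\item[(c)] $\sigma\pi=\pi^\perp$.
\end{itemize}

Suppose first that $\cP$ is even. In each block it commutes with a conjugate of itself, so it is scalar or generated by a traceless self-adjoint involution. Choose that involution or, in a scalar block, one that commutes with the swap unitary. By (i), the two choices define an operator $Q_\pi$ that commutes with $\cP$ and with $\sigma Q_\pi$.

Suppose next that $\cP$ is not even. Then $\Pi=Z_sZ_t$ is not in $\cP$, because it does not commute with $\sigma\cP$. We show that $\cP$ contains some $Q_{\pi'}$. For an odd self-adjoint $z\in\cP$, the square $z^2$ has the same spectrum in both blocks. If it is not scalar, a function of it is the required operator.

If all these squares are scalar, the odd self-adjoint elements of $\cP$ have a basis of anticommuting involutions. A basis with only one element $z$ would give $\cP=\gen z$, where $z=e^{i\phi\Pi}x$ by (ii). Unit vectors $v\in V_s$ and $w\in V_t$ orthogonal to $x$ would then link $s$ and $t$. So there are two basis elements $z,z'$. The involution $izz'$ anticommutes with $z$ and differs from $\pm\Pi$. It is thus traceless in both blocks, as required.

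Now put $\pi=\sigma\pi'$. In both the even and the non-even case, $Q_\pi\in\cR$ commutes with $\sigma Q_\pi$. By (i), $\sigma\pi$ is $\pi$ or $\pi^\perp$, which gives the three alternatives.

Finally, suppose that $\pi$ contains a unit vector $v$ on one site. If $\sigma\pi=\pi$, then $v\,\sigma v$ is a link. If $\sigma\pi=\pi^\perp$, then by (iii) $Q_\pi$ is a link or acts on a single site. All of these are excluded, which proves Eq.~\eqref{eq:trans}.

\subsection{All pairs are linked}

Suppose that $1,3$ are linked by $vw$, with $v\in V_1$, while $1,2$ are unlinked. Choose an orthonormal basis $x,x'$ of $\pi_{12}$ with $x\cdot v=0$. By Eq.~\eqref{eq:trans}, $x'\cdot v\neq0$ and $v\notin\pi_{12}$. Then $\cR$ contains
\[
[vw,xx']=-2(v\cdot x')\,xw,
\]
and hence $xv$. Together with $xx'$, this puts in $\cR$ the whole even algebra of the three-dimensional space $\pi_{12}+\mathbb Rv$. That space meets both $V_1$ and $V_2$ non-trivially, so $1,2$ are linked after all. Hence either all pairs are linked or none is.

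Assume that none is. We exclude the three alternatives in turn.

(a) Let $\cP_{1,3}$ be even, so that $Z_1Z_3\in\cR$. For $t\neq1,3$, average $Q_{\pi_{1t}}$ with its conjugate by $Z_1Z_3$. This gives $\alpha Z_1+\beta Z_t\in\cR$, with $\alpha\beta\neq0$ by Eq.~\eqref{eq:trans}. Squaring gives $Z_1Z_t\in\cR$. Each monomial of $X'$ thus has the same parity on all sites, and this parity is odd. The invertible operator $X'$ then both commutes and anticommutes with $\alpha Z_1+\beta Z_t\neq0$, which is impossible.

(b) Let $1,2$ be of this kind. The algebra $\sigma\cP_{1,2}\subseteq\cR$ contains $Q_{\pi_{12}}$, commutes with it, and has odd elements. It therefore contains an operator $Ex$, where $E$ is a spectral projection of $Q_{\pi_{12}}$ and $x\in V_1\oplus V_2$ is a non-zero vector orthogonal to $\pi_{12}$.

By Eq.~\eqref{eq:trans}, the sum $U=\bigoplus_{t\geq2}\pi_{1t}$ is direct, has codimension two, and meets $V_1\oplus V_2$ in $\pi_{12}$. Thus $x\notin U$. Choose an orthonormal basis $w,w'$ of $U^\perp$ with $x\cdot w\neq0$ and $x\cdot w'=0$. By Lemma~\ref{lem:planes}, an odd element of $\cB$ has the form $b=fw+f'w'$, with $f,f'$ in the even commutative algebra $\cB[U]$.

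In the identity $0=\{Ex,b\}=E\{x,b\}$, the part free of $w,w'$ is $2(x\cdot w)Ef$. Hence $Ef=0$ and $Eb=Ef'w'$. As $E$ commutes with $\cB[U]$, the operators $EX'$ and $EY'$ commute. But they also anticommute, and their product $EX'Y'$ is not zero.

(c) All pairs are now of this kind. Identify each $V_s$ with $\mathbb C$, so that $J=i$. By (iii) and Eq.~\eqref{eq:trans}, the planes $\pi_{12},\pi_{13},\pi_{23}$ are the complex lines through
\[
(1,i\lambda,0),\qquad(1,0,i\mu),\qquad(0,1,i\nu),
\]
with $\lambda,\mu,\nu$ real and non-zero. The determinant of these vectors is $\lambda\nu-i\mu\neq0$. Adding the $\pi_{1t}$ with $t>3$, we get $m$ planes whose direct sum is the whole space. Lemma~\ref{lem:planes} then makes $\cB$ even, a contradiction.

\subsection{The rule is monomial}

Choose one link for each pair of sites. Let $vw$ and $v'w'$ link the site $s$ to two different sites, with $v,v'\in V_s$. Conjugating the second link by the first gives $v''w'\in\cR$, where $v''=v'-2(v\cdot v')v$. Thus $v'v''\in\cR$. By (F), $v$ and $v'$ are parallel or orthogonal.

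Each $V_s$ therefore has an orthonormal basis that contains, up to signs, all its chosen link vectors. We take monomials with respect to these bases. Put two basis vectors in the same \emph{class} if their product lies in $\cR$. Every monomial appearing in $\cB$ is then a product of whole classes.

By (F), the two vectors of a site lie in different classes. View the site as an edge joining these two classes. Any two such edges meet, because all pairs are linked. So either one class meets every site, or there are exactly three classes, each two of which share a site.

\emph{One class meets every site.} Call its vectors $v_s$, their product $\omega$, and the remaining basis vectors $y_s$. Each element of $\cB$ is $y+\omega y'$, with $y,y'$ polynomials in the $y_s$. The factor $v_3$ separates the two terms when we take the support on sites $1,2$. Therefore
\[
\cP_{1,2}=W_0+iv_1v_2W_1,
\]
where $W_0,W_1$ are graded $*$-closed subspaces of $\gen{y_1,y_2}$.

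Suppose that $W_0$ contains a vector $\ell=\alpha y_1+\beta y_2\neq0$. By (F), $\alpha\beta\neq0$. Since $\sigma\ell\in\cR$, the commutator $[v_1v_3,\sigma\ell]=-2(v_1\cdot\sigma\ell)v_3$ is in $\cR$, and it vanishes by (F). Hence $\sigma y_2=\pm y_1$. This gives $\ell\cdot\sigma\ell=\pm2\alpha\beta\neq0$, against Eq.~\eqref{eq:swap}.

So $W_0$ is even. Since $W_1W_1\subseteq W_0$ and non-zero vectors are invertible, $W_1$ is either even or odd. In a monomial of $\cB$, the presence or absence of $\omega$ and $y_1$ thus determines that of $y_2$, and likewise that of every $y_t$. At most four monomials appear, so $\cB$ is their span.

\emph{Three classes.} Let $\omega_1,\omega_2,\omega_3$ be their self-adjoint products. The total degree is $2m$ and $\cB$ has odd elements. We may thus assume that $\omega_1,\omega_2$ are odd and $\omega_3$ is even. Put $E_\pm=(I\pm\omega_3)/2$. After a change of frame,
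\[
X'=E_+\omega_1+E_-x,\qquad Y'=E_+\omega_2+E_-y,
\]
where $x,y$ is an orthonormal basis of the real span of $\omega_1,\omega_2$.

Suppose that $y$ has a component along $\omega_1$. Then some combination $X'+\lambda Y'$ has the form $\omega_1+\omega_2f(\omega_3)$. Take a site $s$ shared by classes 1 and 3, and a site $t$ shared by classes 2 and 3. A third site, shared by classes 1 and 2, separates $\omega_1$ from the other terms. So $\cP_{s,t}$ contains the part of $\omega_1$ on $s,t$. This is a vector on the single site $s$, which (F) forbids.

Hence $y=\pm\omega_2$ and $x=\pm\omega_1$, and $X',Y'$ are monomials in this case too.

\subsection{Enumeration}

We may now assume that $X'$ and $Y'$ are monomials. On a full site $s$, the factors of $X'$, $Y'$ and $X'Y'$ are the two basis vectors and $Z_s$, in some order and up to phases. Given two sites $s,t$, one of the three monomials is odd on both. Thus $\cP_{s,t}$ contains a product $vw$ of basis vectors $v\in V_s$, $w\in V_t$. It commutes with its swap, so by (i) $\sigma w$ is parallel or orthogonal to $v$. All sites therefore carry the same basis, up to order and signs, and a change of frame turns it into $X,Y$.

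Let $\theta_s\in GL_2(\mathbb F_2)$ send $(k_1,k_2)$ to the exponents of $X_s,Y_s$ in $X'^{k_1}Y'^{k_2}$. Counting common factors, Eq.~\eqref{eq:swap} becomes
\[
\theta_sk\cdot\theta_tl=\theta_tk\cdot\theta_sl\qquad\text{for all }k,l\in\mathbb F_2^2 .
\]
This says that $\theta_t\theta_s^{-1}$ is a symmetric matrix. As permutations of $X,Y,Z$, the invertible symmetric matrices are the identity, the transposition $(XY)$ and the two 3-cycles. The product of $(XY)$ and a 3-cycle is a different transposition. So the ratios $\theta_s\theta_1^{-1}$ either all lie in $\{1,(XY)\}$ or are all even permutations.

In the first case one of the three monomials is the product of all the $Z_s$. Being even, it is $X'Y'$ up to a phase, and we obtain Eq.~\eqref{eq:string0}. In the second case, after exchanging $X'$ and $Y'$ if necessary, their factors on each site are $(X,Y)$, $(Y,Z)$ or $(Z,X)$. This is Eq.~\eqref{eq:cyclic}. The parity conditions in Tab.~\ref{tab} state that $X'$ and $Y'$ are odd.

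\end{document}
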